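\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vare}{\varepsilon}
\newcommand{\ept}{\E^{\cF_t}_\P}
\newcommand{\eqt}{\E^{\cF_t}_\Q}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\ensuremath{(\mathrm{i}_\theta)}}
\newcommand{\cQ}{\ensuremath{(\mathrm{i}^{\Q}_\theta)}}
\newcommand{\cG}{\ensuremath{(\mathrm{ii}_\theta)}}
\newcommand{\cH}{\ensuremath{(\mathrm{iii}_\theta)}}
\allowdisplaybreaks

\begin{document}

\title{The sharp Muckenhoupt exponent for fractional smoothness of
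diffusion functionals under a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ solve a uniformly parabolic backward equation on $[0,T)\times\R^d$
with H\"older coefficients and terminal condition $g$, let $X$ be the
associated diffusion under $\Q$, and let $d\P=\lambda_Td\Q$. For $p\ge2$ and
$\lambda_T$ in the Muckenhoupt class $A_p$, Geiss and Gobet characterized
fractional smoothness of order $\theta\in(0,1)$ of $g(X_T)$ in $L_p(\P)$ by
the growth of $\|\nabla v(t,X_t)\|_{L_p(\P)}$ and of
$\|D^2v(t,X_t)\|_{L_p(\P)}$. They asked what happens for $A_\alpha$ with
$\alpha>p$. We show that the characterization holds for all $p\ge1$ under
$A_{p(1+\theta/d)}$, and that this exponent is optimal for all $p$, $\theta$
and $d$. The conditions on the gradient and on the Hessian are equivalent to
each other, and to a decay condition on
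$\|g(X_T)-\eqt g(X_T)\|_{L_p(\P)}$, for every Muckenhoupt weight and every
$p>0$.
\end{abstract}

\section{Introduction}

Let $T>0$, let $B$ be a $d$-dimensional Brownian motion on
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\Q)$, and let
\begin{equation}\label{eq:sde}
 X_t=x_0+\int_0^t\sigma(s,X_s)dB_s+\int_0^tb(s,X_s)ds
\end{equation}
be a non-degenerate diffusion with bounded coefficients. Given a Borel
function $g$ and an equivalent measure $d\P=\lambda_Td\Q$, the fractional
smoothness of $g(X_T)$ under $\P$ is described by the speed at which
$\|g(X_T)-\ept g(X_T)\|_{L_p(\P)}$ tends to zero as $t\uparrow T$. One would
like to read this speed from the function $v(t,x)=\E_\Q(g(X_T)|X_t=x)$, which
does not involve $\P$. The model statement is that, for $\theta\in(0,1)$,
\begin{multline}\label{eq:intro}
 \sup_{t<T}(T-t)^{-\frac\theta2}\|g(X_T)-\ept g(X_T)\|_{L_p(\P)}<\infty\\
 \Longleftrightarrow\quad
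 \sup_{t<T}(T-t)^{\frac{1-\theta}2}\|\nabla v(t,X_t)\|_{L_p(\P)}<\infty .
\end{multline}
Geiss and Gobet \cite{GG12,GG14} proved \eqref{eq:intro}, along with
integrated versions and versions for the Hessian, when $p\in[2,\infty)$ and
$\lambda_T$ satisfies the probabilistic Muckenhoupt condition $A_p(\Q)$. In
\cite[Remark 2(1)]{GG12} they raised the problem of treating $A_\alpha(\Q)$
with $\alpha>p$. We solve this problem: the condition
$\lambda_T\in A_\alpha(\Q)$ is sufficient for \eqref{eq:intro} if and only if
\[ \alpha\le p\Big(1+\frac\theta d\Big). \]
In detail, Theorems \ref{thm:main} and \ref{thm:sharp} go beyond
\cite{GG12,GG14} as follows:
\begin{itemize}
\item the full equivalence holds under $A_{p(1+\theta/d)}(\Q)$, and it fails
      for a weight that belongs to all larger classes;
\item if $\ept$ is replaced by $\eqt$, with the norm still taken under $\P$,
      then the equivalence holds for every $\alpha<\infty$;
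\item we allow $p\in[1,\infty)$, even $p\in(0,\infty)$ in the previous item,
      and every exponent $q\in(0,\infty]$ for the integration in time;
\item the coefficients need only be H\"older continuous in the state
      variable, instead of twice differentiable.
\end{itemize}

For $\P=\Q$, results of type \eqref{eq:intro} go back to
\cite{GeGe04,GH07,GM10}; see \cite{GGG12} for backward equations and
\cite{GT15} for Gaussian Besov spaces. The recent paper \cite{LZ26} on Hessian
estimates under diffusion marginals concerns a different question, namely
maximal $L_2$-regularity with $H^1$ terminal data. Our results have
deterministic counterparts, which guided the proofs. Besov spaces with an
$A_\infty$ weight on $\R^d$ can be described by smooth kernels \cite{BPT96},
whereas their description by oscillations in the theory of Hedberg and
Netrusov \cite{HN07} uses a condition of the form $\theta>d(1/r-1)$. For
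$r=p/\alpha$ this reads $\alpha<p(1+\theta/d)$.

These deterministic theorems do not apply here, because $\lambda_T$ may depend
on the whole path and the law of $X_t$ is not a doubling measure, even for
$\P=\Q$. The method of \cite{GG12} is not available either, since it rests on
the boundedness of $\eqt$ on $L_p(\P)$, which is lost beyond $A_p$. Our main
new tool is Lemma \ref{lem:average}. It says that, outside an event of
arbitrarily small polynomial probability, Lebesgue averages along the path
are controlled by the $\P$-law of $X$ at a single time. With this lemma,
local estimates for the PDE can be transferred to $L_p(\P)$.

\paragraph{Applications.}
The union of the classes $A_\alpha(\Q)$ consists of the stochastic
exponentials of BMO-martingales. Such densities arise, for instance, when
quadratic backward stochastic differential equations are linearized, and one
usually has no control on $\alpha$ there. Theorem \ref{thm:main}(a) requires
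none. In a financial model with pricing measure $\Q$ and historical measure
$\P$, it says that the historical sizes of the Delta, of the Gamma, and of the
difference between pay-off and price define the same fractional smoothness
whenever the market price of risk generates a BMO-martingale.

\section{Setting}

\paragraph{Notation.}
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $U(x,\rho)$ for
the closed ball with center $x$ and radius $\rho$, and $\fint$ for an average
with respect to Lebesgue measure. The symbols $D^0\varphi=\varphi$,
$D^1\varphi=\nabla\varphi$ and $D^2\varphi$ refer to the state variable.
Throughout,
\[ \|Z\|_p:=(\E_\P|Z|^p)^{1/p},\qquad p\in(0,\infty), \]
is taken under $\P$. If $0<r\le\min\{1,p\}$, then $\|\cdot\|_p^r$ is
subadditive. The constant $c>0$ may change from line to line. It may depend on
$T$, $d$, $x_0$, the coefficients, the constants in (C3), the measure $\P$ and
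the fixed exponents. It does not depend on times, points, radii or summation
indices.

\paragraph{The parabolic PDE.}
Let
\[ \cL:=\partial_t+\frac12\sum_{i,j=1}^d(\sigma\sigma^\top)_{ij}(t,x)
   \partial_{x_i}\partial_{x_j}+\sum_{i=1}^db_i(t,x)\partial_{x_i}+k(t,x). \]
We work under the following conditions.
\begin{enumerate}[(C1)]
\item The functions $\sigma,b,k$ are bounded and continuous on
      $[0,T]\times\R^d$. For some $\gamma\in(0,1)$ they are $\gamma$-H\"older
      in $x$ uniformly in $t$, and $\sigma$ is $\gamma/2$-H\"older in $t$
      uniformly in $x$.
\item The $d\times d$-matrix $\sigma(t,x)$ has a uniformly bounded inverse.
\item The function $g:\R^d\to\R$ is Borel, and
      $|g(x)|\le K_g\exp(K_g|x|^{\kappa_g})$ with $K_g\ge0$ and
      $\kappa_g\in[0,2)$.
\end{enumerate}
They are implied by the assumptions of \cite{GG12}. Under (C1) and (C2) the
operator $\cL$ has a fundamental solution $\Gamma$, and
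\[ v(t,x):=\int_{\R^d}\Gamma(t,x;T,\xi)g(\xi)d\xi,\qquad v(T,x):=g(x), \]
belongs to $C^{1,2}([0,T)\times\R^d)$ and solves $\cL v=0$ there
\cite[Chapters 1 and 9]{Fr64}.

For $z=(t,x)$ let $C_\rho(z):=[t,t+\rho^2]\times U(x,\rho)$. For a cylinder
$C$ we put $\|\varphi\|_C:=\sup_C|\varphi|$ and
\[ [\varphi]_C:=\sup_{(s,y)\ne(s',y')\in C}
   \frac{|\varphi(s,y)-\varphi(s',y')|}{(|s-s'|^{1/2}+|y-y'|)^\gamma}. \]
The same supremum restricted to $s=s'$ is denoted by $[\varphi]'_C$. We use
the interior Schauder estimate in the version that needs H\"older continuity
of the data in $x$ only. After time reversal and scaling it reads as follows.

\begin{proposition}[\cite{Br69,Kn80}]\label{prop:schauder}
Assume {\rm(C1)} and {\rm(C2)}. Let $C=C_\rho(z)\subseteq[0,T)\times\R^d$ and
$C'=C_{\rho/2}(z)$. If $u\in C^{1,2}([0,T)\times\R^d)$ and $f=\cL u$, then
\[ \rho\|\nabla u\|_{C'}+\rho^2\|D^2u\|_{C'}+\rho^{2+\gamma}[D^2u]_{C'}
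   \le c\big(\|u\|_C+\rho^2\|f\|_C+\rho^{2+\gamma}[f]'_C\big). \]
\end{proposition}

\paragraph{The stochastic differential equation.}
As in \cite{GG12}, the stochastic basis satisfies the usual conditions,
$\cF=\cF_T$, the $\sigma$-algebra $\cF_0$ is trivial up to null sets, and every
local martingale is continuous. We let $B$ be an $(\cF_t)$-Brownian motion and
$X$ an adapted solution of \eqref{eq:sde}.

\begin{proposition}[{\cite{SV79}, \cite[Theorem 1.2(i)]{MPZ21}}]
Under {\rm(C1)} and {\rm(C2)} the equation \eqref{eq:sde} has uniqueness in
law, and $X$ is an $(\cF_t)$-Markov process under $\Q$. Its transition density
satisfies, for $0\le t<u\le T$ and $x,y\in\R^d$,
\begin{equation}\label{eq:gauss}
 \frac1c(u-t)^{-\frac d2}e^{-c\frac{|x-y|^2}{u-t}}\le\Gamma_X(t,x;u,y)
 \le c(u-t)^{-\frac d2}e^{-\frac{|x-y|^2}{c(u-t)}}.
\end{equation}
\end{proposition}

The Feynman--Kac formula gives
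$v(t,x)=\E_\Q(e^{\int_t^Tk(s,X_s)ds}g(X_T)|X_t=x)$. Since $k$ is bounded,
\eqref{eq:gauss} and (C3) imply
\begin{align}
 \Big|v(t,x)-\int_{\R^d}\Gamma_X(t,x;T,\xi)g(\xi)d\xi\Big|
   &\le c(T-t)e^{c|x|^{\kappa_g}},\label{eq:potential}\\
 (T-t)^{\frac i2}|D^iv(t,x)|&\le ce^{c|x|^{\kappa_g}},\qquad i=0,1,2.
   \label{eq:apriori}
\end{align}
Here the cases $i=1,2$ follow from the case $i=0$ by Proposition
\ref{prop:schauder} with $\rho=\sqrt{T-t}/2$. With
$K_t:=e^{\int_0^tk(s,X_s)ds}$, the process $M_t:=K_tv(t,X_t)$ is a
$\Q$-martingale on $[0,T]$, and It\^o's formula gives
\[ \langle M\rangle_t=\int_0^t|K_s\nabla v(s,X_s)\sigma(s,X_s)|^2ds. \]
All lower order terms will be bounded by means of
\[ W:=\exp\Big(c_0\Big(1+\sup_{s\le T}|X_s|^{\kappa_g}\Big)\Big). \]
We fix $c_0$ so large that each of the finitely many bounds
$e^{c|x|^{\kappa_g}}$ used below is at most $W$ when $x$ is within distance
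$\sqrt T$ of the path of $X$. Since $\sup_s|X_s|$ has Gaussian tails and
$\kappa_g<2$, all $\Q$-moments of $W$ are finite.

\paragraph{Conditions on the equivalent measure.}
We always assume:
\begin{enumerate}
\item[(P)] $d\P=\lambda_Td\Q$, where
      $\lambda_t=e^{Y_t-\frac12\langle Y\rangle_t}$, both $Y$ and $\lambda$
      are $\Q$-martingales, and $Y_0=0$.
\end{enumerate}

\begin{definition}
Let $\alpha,\beta\in(1,\infty)$. We write $\lambda_T\in A_\alpha(\Q)$,
$\lambda_T\in\mathcal{RH}_\beta(\Q)$, or $Y\in{\rm BMO}$ if, respectively,
\[ \E_\Q^{\cF_\tau}(\lambda_\tau/\lambda_T)^{\frac1{\alpha-1}},\qquad
   \E_\Q^{\cF_\tau}(\lambda_T/\lambda_\tau)^\beta,\qquad\mbox{or}\qquad
   \E_\Q^{\cF_\tau}|Y_T-Y_\tau|^2 \]
is a.s.\ bounded by a constant that does not depend on the stopping time
$\tau\le T$.
\end{definition}

By Jensen's inequality the classes $A_\alpha(\Q)$ increase with $\alpha$.

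\begin{proposition}[{\cite[Theorems 2.4, 3.4, 3.19, Corollary 3.3]{Ka94}}]
\label{prop:kazamaki}
Assume {\rm(P)}.
\begin{enumerate}[{\rm(a)}]
\item $Y\in{\rm BMO}$ if and only if $\lambda_T\in A_\alpha(\Q)$ for some
      $\alpha$, and if and only if $\lambda_T\in\mathcal{RH}_\beta(\Q)$ for
      some $\beta$.
\item If $\lambda_T\in A_\alpha(\Q)$, then $\lambda_T\in A_{\alpha-\vare}(\Q)$
      for some $\vare\in(0,\alpha-1)$.
\item If $Y\in{\rm BMO}$ and $p\in(0,\infty)$, then
      $\|\sup_{s\le T}|N_s|\|_p\le c\|\langle N\rangle_T^{1/2}\|_p$ for all
      $\Q$-martingales $N$ with $N_0=0$.
\end{enumerate}
\end{proposition}

\paragraph{Three inequalities.}
Bayes' rule and the conditional H\"older inequality give
\begin{align}
 (\eqt|Z|)^\alpha&\le c\,\ept|Z|^\alpha
   &&\mbox{if }\lambda_T\in A_\alpha(\Q),\label{eq:A}\\
 (\ept|Z|)^{\beta'}&\le c\,\eqt|Z|^{\beta'}
   &&\mbox{if }\lambda_T\in\mathcal{RH}_\beta(\Q),\label{eq:RH}
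\end{align}
where $\beta'=\beta/(\beta-1)$. In particular, all $\P$-moments of $W$ are
finite if $Y\in{\rm BMO}$. Finally, for $p\ge1$, $Z\in L_p(\P)$ and every
$\cF_t$-measurable $Z'$,
\begin{equation}\label{eq:best}
 \|Z-\ept Z\|_p\le2\|Z-Z'\|_p .
\end{equation}

\section{The results}

For $q\in(0,\infty]$ and measurable $F:[0,T)\to\R$ put
$\Phi_q(F):=\|F\|_{L_q([0,T),\frac{dt}{T-t})}$. Given $\theta\in(0,1)$, we
consider the conditions
\begin{align*}
 &\cP &&\Phi_q\big((T-t)^{-\frac\theta2}\|g(X_T)-\ept g(X_T)\|_{L_p(\P)}\big)
   <\infty,\\
 &\cQ &&\Phi_q\big((T-t)^{-\frac\theta2}\|g(X_T)-\eqt g(X_T)\|_{L_p(\P)}\big)
   <\infty,\\
 &\cG &&\Phi_q\big((T-t)^{\frac{1-\theta}2}\|\nabla v(t,X_t)\|_{L_p(\P)}\big)
   <\infty,\\
 &\cH &&\Phi_q\big((T-t)^{\frac{2-\theta}2}\|D^2v(t,X_t)\|_{L_p(\P)}\big)
   <\infty.
\end{align*}
Conditions \cP, \cG\ and \cH\ are those of \cite{GG12}.

\begin{theorem}\label{thm:main}
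Assume {\rm(C1)--(C3)} and {\rm(P)}, and let $\lambda_T\in A_\alpha(\Q)$ for
some $\alpha\in(1,\infty)$. Let $\theta\in(0,1)$ and $q\in(0,\infty]$.
\begin{enumerate}[{\rm(a)}]
\item For every $p\in(0,\infty)$ the conditions \cQ, \cG\ and \cH\ are
      equivalent. If $p\ge1$, they imply \cP.
\item If $p\in[1,\infty)$ and $\alpha\le p(1+\theta/d)$, then all four
      conditions are equivalent.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $p\in[1,\infty)$ and $\theta\in(0,1)$. Let $T=1$, $k=0$ and
$X=B$, with the augmented natural filtration. There are
\begin{itemize}
\item a measure $\P$ satisfying {\rm(P)}, whose density $\lambda_1$ is bounded
      and belongs to $A_\alpha(\Q)$ for all $\alpha>p(1+\theta/d)$, and
\item a compactly supported function $g$ that is H\"older continuous of every
      order less than $\theta$,
\end{itemize}
such that, for every $q\in(0,\infty]$, condition \cP\ holds while \cQ, \cG\
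and \cH\ fail.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}[(1)]
\item Theorem \ref{thm:main}(b) contains \cite[Theorem 1]{GG12}, where
      $p\ge2$, $q\ge2$ and $\alpha<p$.
\item For fixed $\alpha>p$, the class $A_\alpha(\Q)$ guarantees the
      equivalence exactly for those $\theta\in(0,1)$ with
      $\theta\ge d(\alpha/p-1)$. So $A_p(\Q)$ is the largest of these classes
      that works for all $\theta$ at once, or for all $d$ at once.
\item For a simple example let $T=1$ and
      $\lambda_1=|B_1|^a/\E_\Q|B_1|^a$ with $a>0$. For $a'>-d$ the moment
      $\E_\Q|x+B_s|^{a'}$ is comparable to $(|x|+\sqrt s)^{a'}$, and for
      $a'\le-d$ it is infinite. Hence $\lambda_1\in A_\alpha(\Q)$ if and only
      if $a<d(\alpha-1)$. The $A_p$ condition means $a<d(p-1)$. Part (b) of
      Theorem \ref{thm:main} covers $a<d(p-1)+p\theta$, and part (a) covers
      all $a>0$.
\end{enumerate}
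\end{remark}

\section{Proof of Theorem \ref{thm:main}}

In this section (C1)--(C3) and (P) hold, and $Y\in{\rm BMO}$.

\subsection{Preliminaries}

We begin with the averaging inequality. In its proof we go back in time,
doubling the spatial scale at each step, until the remaining path has its
typical size. Each step costs a fixed factor, while the probability that $j$
steps are needed can be made to decay at any exponential rate.

\begin{lemma}\label{lem:average}
Let $\lambda_T\in A_\alpha(\Q)$ and $N>0$. For every $t\in[0,T)$, with
$h:=\sqrt{T-t}$, there is an event $\Omega_t$ with
$\P(\Omega\setminus\Omega_t)\le ch^N$ such that
\[ \Big\|1_{\Omega_t}\sup_{s\in[t,T]}\fint_{U(X_s,3h)}f(y)dy\Big\|_\alpha
   \le c\|f(X_u)\|_\alpha \]
for all $u\in[t,T]$ and all Borel functions $f\ge0$. The constant does not
depend on $t$, $u$ or $f$.
\end{lemma}

\begin{proof}
(a) Let $s_{-1}:=T$ and $s_j:=T-4^jh^2$ for $j=0,\dots,n$, where $n$ is the
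largest integer with $4^nh^2\le T$. Then $2^{-n}\le2h/\sqrt T$. For
$0\le j\le n$ put
\[ \xi_j:=\sup_{s\in[s_j,s_{j-1}]}\frac{|X_s-X_{s_j}|}{2^jh},\qquad
   \zeta_j:=\sup_{s\in[s_j,T]}\frac{|X_s-X_{s_j}|}{2^jh}. \]
The triangle inequality gives $\zeta_j\le\sum_{i=0}^j2^{i-j}\xi_i$, so that
\begin{equation}\label{eq:zeta}
 \zeta_1+\dots+\zeta_j\le2(\xi_0+\dots+\xi_j).
\end{equation}
Since $\sigma$ and $b$ are bounded and $s_{j-1}-s_j\le(2^jh)^2\le T$, the
exponential martingale inequality shows that $\xi_j$ has Gaussian tails under
$\Q$ given $\cF_{s_j}$, uniformly in $j$ and $h$. By Proposition
\ref{prop:kazamaki}(a) and \eqref{eq:RH} there is a constant $c_1\ge1$ with
$\E_\P^{\cF_{s_j}}e^{\xi_j}\le c_1$. As $\xi_i$ is
$\cF_{s_{i-1}}$-measurable, conditioning successively at $s_0,s_1,\dots,s_j$
yields
\begin{equation}\label{eq:xi}
 \E_\P^{\cF_{s_j}}e^{\xi_0+\dots+\xi_j}\le c_1^{j+1}.
\end{equation}
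Fix $L>0$ with $c_1e^{-L/2}\le2^{-(N+d\alpha)}$. Let $J$ be the smallest
$j\in\{1,\dots,n\}$ with $\zeta_j\le L$, and let $J:=n+1$ if there is none. By
\eqref{eq:zeta}, \eqref{eq:xi} and Markov's inequality,
\begin{equation}\label{eq:J}
 \P(J>j|\cF_{s_j})\le c_1^{j+1}e^{-Lj/2}\le c_12^{-(N+d\alpha)j},
 \qquad0\le j\le n.
\end{equation}
Thus $\Omega_t:=\{J\le n\}$ satisfies
$\P(\Omega\setminus\Omega_t)\le c_12^{-Nn}\le ch^N$.

(b) Let $1\le j\le n$. On $\{J=j\}$ all balls $U(X_s,3h)$ with $s\in[t,T]$ are
contained in $U(X_{s_j},(L+3)2^jh)$. Moreover,
$\frac34(2^jh)^2\le u-s_j\le(2^jh)^2$. By \eqref{eq:gauss}, the density
$\Gamma_X(s_j,X_{s_j};u,\cdot)$ is at least $c^{-1}(2^jh)^{-d}$ on the larger
ball, where $c$ depends on $L$ but not on $j$. Hence
\[ \sup_{s\in[t,T]}\fint_{U(X_s,3h)}f\le c\,2^{jd}\,\E_\Q^{\cF_{s_j}}f(X_u)
   \qquad\mbox{a.s. on }\{J=j\}. \]
The right-hand side is $\cF_{s_j}$-measurable. Since
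$\cF_{s_j}\subseteq\cF_{s_{j-1}}$, inequality \eqref{eq:J} for $j-1$ gives
$\P(J=j|\cF_{s_j})\le c2^{-(N+d\alpha)j}$. Using \eqref{eq:A} we obtain
\begin{align*}
 \E_\P\Big[1_{\{J=j\}}\Big(\sup_{s\in[t,T]}\fint_{U(X_s,3h)}f\Big)^\alpha\Big]
 &\le c2^{-Nj}\E_\P\big(\E_\Q^{\cF_{s_j}}f(X_u)\big)^\alpha\\
 &\le c2^{-Nj}\E_\P f(X_u)^\alpha .
\end{align*}
It remains to sum over $j$.
\end{proof}

We shall always take $N=2p$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:bad}
 \|1_{\Omega\setminus\Omega_t}W\|_p\le c\sqrt{T-t}.
\end{equation}

For $r>0$ and a locally bounded Borel function $\varphi:\R^d\to\R$ let
\[ \osc_r(\varphi;x,\rho):=\min_{a\in\R}
   \Big(\fint_{U(x,\rho)}|\varphi(y)-a|^rdy\Big)^{\frac1r}. \]
If $|x-y|\le\rho$, then $U(x,\rho)\subseteq U(y,2\rho)$ and therefore
$\osc_r(\varphi;x,\rho)^r\le2^d\osc_r(\varphi;y,2\rho)^r$. In particular,
\begin{equation}\label{eq:oscmean}
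 \osc_r(\varphi;x,\rho)^r\le2^d\fint_{U(x,\rho)}\osc_r(\varphi;y,2\rho)^rdy.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $\lambda_T\in A_\alpha(\Q)$, $p>0$ and $r=p/\alpha$. If $0\le t<u\le T$ and
$\sqrt{u-t}\le\rho\le8\sqrt{u-t}$, then
\[ \|\osc_r(\varphi;X_t,\rho)\|_p\le c\|\varphi(X_u)-Z\|_p \]
for every $\cF_t$-measurable $Z$, with $c$ independent of $\varphi$ and $Z$.
\end{lemma}

\begin{proof}
The Markov property and the lower bound in \eqref{eq:gauss} give
\[ \osc_r(\varphi;X_t,\rho)^r\le\fint_{U(X_t,\rho)}|\varphi(y)-Z|^rdy
   \le c\,\eqt|\varphi(X_u)-Z|^r. \]
Raise this to the power $\alpha$, apply \eqref{eq:A}, and integrate with
respect to $\P$.
\end{proof}

The next lemma is a mean value inequality with an arbitrarily small exponent.
Inequalities of this kind are classical for harmonic functions \cite{FS72},
and the absorption argument in step (c) is the usual way to obtain them.

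\begin{lemma}\label{lem:local}
Let $r\in(0,1]$, $z=(t,x)$ and $C=C_\rho(z)\subseteq[0,T)\times\R^d$. Put
$m:=\|v\|_C+\|\nabla v\|_C$ and
\begin{align*}
 G^0(z,\rho)&:=\Big(\fint_t^{t+\rho^2}\osc_r(v(s,\cdot);x,\rho)^rds
               \Big)^{\frac1r},\\
 G^i(z,\rho)&:=\rho^i\Big(\fint_C|D^iv|^r\Big)^{\frac1r},\qquad i=1,2.
\end{align*}
Then, for each $i\in\{0,1,2\}$,
\[ \rho^2\|D^2v\|_{C_{\rho/4}(z)}+\rho\|\nabla v-\nabla v(z)\|_{C_{\rho/4}(z)}
   \le c\big(G^i(z,\rho)+\rho^2m\big). \]
\end{lemma}

\begin{proof}
(a) Let $z'=(t',x')$ and $\varrho>0$ satisfy $C_\varrho(z')\subseteq C$. Put
\[ H:=\|D^2v\|_{C_\varrho(z')}+m\qquad\mbox{and}\qquad
   P(y):=v(z')+\nabla v(z')(y-x'). \]
The equation $\cL v=0$ gives $|\partial_tv|\le cH$ on $C_\varrho(z')$, so that
$|v-P|\le c\varrho^2H$ there. The function $f:=\cL(v-P)=-\nabla v(z')b-kP$
satisfies $\|f\|_{C_\varrho(z')}+\varrho^\gamma[f]'_{C_\varrho(z')}\le cm$.
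Proposition \ref{prop:schauder} for $v-P$ yields
\begin{equation}\label{eq:holder}
 \varrho^{-1}\|\nabla v-\nabla v(z')\|_{C_{\varrho/2}(z')}
 +\varrho^\gamma[D^2v]_{C_{\varrho/2}(z')}\le cH.
\end{equation}

(b) Let $\vare\in(0,1/2]$ and $\ell:=\vare\varrho$. The constants in this step
do not depend on $\vare$. By \eqref{eq:holder} we have
$|D^2v-D^2v(z')|\le c\vare^\gamma H$ on $C_\ell(z')$. For
$s\in[t',t'+\ell^2]$ and $a\in\R$ let
\[ Q(y):=v(s,x')-a+\nabla v(s,x')(y-x')
        +\tfrac12\langle D^2v(z')(y-x'),y-x'\rangle. \]
By Taylor's formula,
$|D^i(v(s,\cdot)-a-Q)|\le c\ell^{2-i}\vare^\gamma H$ on $U(x',\ell)$. Scaling
and the equivalence of quasi-norms on a finite-dimensional space show that
\[ |D^2v(z')|^r=|D^2Q|^r\le c\ell^{(i-2)r}\fint_{U(x',\ell)}|D^iQ|^r. \]
Therefore
\[ |D^2v(z')|^r\le c(\vare^\gamma H)^r
   +c\ell^{(i-2)r-d}\int_{U(x,\rho)}|D^i(v(s,y)-a)|^rdy. \]
We minimize over $a$, average over $s\in[t',t'+\ell^2]$, and enlarge the
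domain of the time integral to $[t,t+\rho^2]$. With $\kappa:=2-i+(d+2)/r$ this
gives
\begin{equation}\label{eq:interpolation}
 |D^2v(z')|\le c\vare^\gamma H
   +c\Big(\frac\rho{\vare\varrho}\Big)^\kappa\rho^{-2}G^i(z,\rho).
\end{equation}

(c) For $z'\in C$ let $\delta(z'):=\rho-\max\{|x'-x|,\sqrt{t'-t}\}$, and put
\[ \Sigma:=\sup_C(\delta/\rho)^\kappa|D^2v|<\infty. \]
If $\delta(z')>0$ and $\varrho:=\delta(z')/2$, then
$C_\varrho(z')\subseteq C$ and $\delta\ge\varrho$ on $C_\varrho(z')$. Thus
$H\le(\rho/\varrho)^\kappa\Sigma+m$, and \eqref{eq:interpolation} implies
\[ \Sigma\le c\vare^\gamma(2^\kappa\Sigma+m)
   +c(2/\vare)^\kappa\rho^{-2}G^i(z,\rho). \]
We fix $\vare$ with $c\vare^\gamma2^\kappa\le1/2$ and get
\[ \|D^2v\|_{C_{\rho/2}(z)}\le2^\kappa\Sigma\le c(m+\rho^{-2}G^i(z,\rho)). \]
The bound for the gradient now follows from \eqref{eq:holder} with $z'=z$ and
$\varrho=\rho/2$.
\end{proof}

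We discretize time by
\[ h_n^2:=T\big(\tfrac{63}{64}\big)^n,\quad t_n:=T-h_n^2,\quad
   I_n:=[t_n,t_{n+1}],\quad J_n:=\big[t_n,t_n+\tfrac14h_n^2\big],
   \quad n\ge0. \]
The ratio is chosen such that
\[ C_{h_n/2}(t_n,x)=J_n\times U(x,h_n/2)\quad\mbox{and}\quad
   C_{h_n/8}(t_n,x)=I_n\times U(x,h_n/8). \]
Let $\ell_q^\theta$ be the set of sequences $(a_n)_{n\ge0}$ in $[0,\infty)$
with $(h_n^{-\theta}a_n)_n\in\ell_q$. It contains $(h_n)_n$, because
$\theta<1$.

\begin{lemma}\label{lem:hardy}
Let $r>0$ and let $F:[0,T)\to[0,\infty)$ be measurable.
\begin{enumerate}[{\rm(a)}]
\item If $(a_n)_n\in\ell_q^\theta$ and $\mu<\theta$, then the sequences
      \[ \Big(\sum_{m\ge n}(h_n/h_m)^{\mu r}a_m^r\Big)^{\frac1r}
         \quad\mbox{and}\quad
         \Big(\sum_{m\le n}(h_n/h_m)^ra_m^r\Big)^{\frac1r} \]
      belong to $\ell_q^\theta$.
\item If $(\sup_{I_n}F)_n\in\ell_q^\theta$, then
      $\Phi_q((T-t)^{-\theta/2}F)<\infty$.
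\item If $\Phi_q((T-t)^{-\theta/2}F)<\infty$ and $r\le q$, then the sequences
      $(\fint_{I_n}F^r)^{1/r}$ and $(\fint_{J_n}F^r)^{1/r}$ belong to
      $\ell_q^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the discrete Hardy inequality. After multiplication by
$h_n^{-\theta r}$, each sum is the convolution of
$((h_m^{-\theta}a_m)^r)_m\in\ell_{q/r}$ with a geometrically decaying
sequence. Such a convolution is bounded on $\ell_{q/r}$, by Young's inequality
if $q\ge r$ and by the subadditivity of $x\mapsto x^{q/r}$ otherwise. For (b)
and (c) note that $T-t$ is comparable to $h_n^2$ on $I_n$ and on $J_n$, that
the lengths of these intervals are comparable to $h_n^2$, and that the
intervals have bounded overlap. This gives (b) directly, and (c) by Jensen's
inequality.
\end{proof}

For a given $r\in(0,1]$ and $i\in\{0,1,2\}$ we define
\[ S_n^i:=\sup_{s\in[t_n,T]}G^i\big((t_n,X_s),h_n/2\big)+h_nW. \]
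By \eqref{eq:apriori} we have $S_n^i\le cW$. Each of these three sequences
controls all quantities in Theorem \ref{thm:main}(a).

\begin{lemma}\label{lem:closing}
Let $p>0$ and $0<r\le\min\{1,p\}$. If $(\|S_n^i\|_p)_n\in\ell_q^\theta$ for
one $i\in\{0,1,2\}$, then \cQ, \cG\ and \cH\ hold.
\end{lemma}

\begin{proof}
Let $s\in I_n$ and $l\le n$. We apply Lemma \ref{lem:local} with $z=(t_l,X_s)$
and $\rho=h_l/2$. By \eqref{eq:apriori} its error term $\rho^2m$ is at most
$ch_lW$. Since $s\ge t_l$, we get
\[ h_l|\nabla v(s\wedge t_{l+1},X_s)-\nabla v(t_l,X_s)|\le cS_l^i
   \qquad\mbox{and}\qquad h_n^2|D^2v(s,X_s)|\le cS_n^i. \]
The second estimate and Lemma \ref{lem:hardy}(b) give \cH. We divide the first
estimate by $h_l$, sum over $l=0,\dots,n$, and use
$|\nabla v(0,X_s)|\le cW\le cS_0^i/h_0$. This shows that
\[ V_n:=h_n\sup_{s\in I_n}|\nabla v(s,X_s)|
   \le c\sum_{l\le n}\frac{h_n}{h_l}S_l^i. \]
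By Lemma \ref{lem:hardy}(a) we have $(\|V_n\|_p)_n\in\ell_q^\theta$, and \cG\
follows.

Finally let $t\in I_n$. Then
$(\langle M\rangle_T-\langle M\rangle_t)^{1/2}\le c\sum_{m\ge n}V_m$. By
\eqref{eq:potential} and $|K_T/K_t-1|\le c(T-t)$,
\[ |g(X_T)-\eqt g(X_T)|\le K_t^{-1}|M_T-M_t|+c(T-t)W. \]
Proposition \ref{prop:kazamaki}(c) for $N_s=M_s-M_{s\wedge t}$ yields
\[ \sup_{t\in I_n}\|g(X_T)-\eqt g(X_T)\|_p
   \le c\Big(\sum_{m\ge n}\|V_m\|_p^r\Big)^{\frac1r}+ch_n. \]
Now \cQ\ follows from Lemma \ref{lem:hardy}(a) with $\mu=0$ and Lemma
\ref{lem:hardy}(b).
\end{proof}

The restriction on $\alpha$ in Theorem \ref{thm:main}(b) comes from the next
lemma alone. It is a local form of the classical embedding into $L_1$ of Besov
spaces with integrability $r<1$; compare \cite{HN07}.

\begin{lemma}\label{lem:sobolev}
Let $r\in(0,1)$ and $\mu:=d(1/r-1)$. For all $x\in\R^d$ and $n\ge0$,
\[ \osc_1(g;x,h_n)\le c\sum_{m\ge n}\Big(\frac{h_n}{h_m}\Big)^\mu\Lambda_m,
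   \quad\mbox{where}\quad
   \Lambda_m^r:=\fint_{U(x,3h_n)}\osc_r(g;y,4h_m)^rdy. \]
\end{lemma}

\begin{proof}
For a ball $U$ let $a_U$ minimize $a\mapsto\fint_U|g-a|^r$. For any
$a\in\R$,
\begin{equation}\label{eq:minimizer}
 |a_U-a|^r\le\fint_U|g-a_U|^r+\fint_U|g-a|^r\le2\fint_U|g-a|^r.
\end{equation}
Now let $U:=U(x,h_n)$. For $y\in U$ put $a_m(y):=a_{U(y,2h_m)}$ and
$\omega_m(y):=\osc_r(g;y,2h_m)$. Since $U\subseteq U(y,2h_n)$, inequality
\eqref{eq:minimizer} gives
\[ |a_U-a_n(y)|\le c\omega_n(y)\qquad\mbox{and}\qquad
   |a_{m+1}(y)-a_m(y)|\le c\omega_m(y). \]
It also gives $a_m(y)\to g(y)$ at each Lebesgue point $y$ of $g$. Hence
\[ |g-a_U|\le c\sum_{m\ge n}\omega_m\qquad\mbox{a.e. on }U. \]
For $y\in U$ and $m\ge n$ we have $U(y,2h_m)\subseteq U(x,3h_n)$. So
\eqref{eq:oscmean} implies $\sup_U\omega_m^r\le c(h_n/h_m)^d\Lambda_m^r$.
Also, $\omega_m(y)^r\le2^d\osc_r(g;y,4h_m)^r$ implies
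$\fint_U\omega_m^r\le c\Lambda_m^r$. We conclude with
\[ \fint_U\omega_m\le\Big(\sup_U\omega_m\Big)^{1-r}\fint_U\omega_m^r
   \le c(h_n/h_m)^\mu\Lambda_m. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Enlarging $\alpha$, we may assume that $r:=p/\alpha\le\min\{1,p,q\}$. Put
\[ F_0(t):=\|g(X_T)-\eqt g(X_T)\|_p,\qquad
   F_i(t):=(T-t)^{\frac i2}\|D^iv(t,X_t)\|_p,\quad i=1,2. \]
Suppose that $\Phi_q((T-t)^{-\theta/2}F_i)<\infty$ for one $i$. By Lemma
\ref{lem:closing} it suffices to show that $(\|S_n^i\|_p)_n\in\ell_q^\theta$.
We use the identity $\|Z\|_p^r=\||Z|^r\|_\alpha$.

Let $i\in\{1,2\}$. Outside $\Omega_{t_n}$ we apply $S_n^i\le cW$ and
\eqref{eq:bad}. On $\Omega_{t_n}$ we apply Minkowski's integral inequality,
and then Lemma \ref{lem:average} with $f=|D^iv(u,\cdot)|^r$. This gives
\begin{align*}
 \|S_n^i\|_p^r
 &\le ch_n^r+ch_n^{ir}\fint_{J_n}\Big\|1_{\Omega_{t_n}}\sup_{s\in[t_n,T]}
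      \fint_{U(X_s,3h_n)}|D^iv(u,y)|^rdy\Big\|_\alpha du\\
 &\le ch_n^r+c\fint_{J_n}F_i(u)^rdu.
\end{align*}
The claim follows from Lemma \ref{lem:hardy}(c).

Let $i=0$. Take $n\ge2$, $u\in J_n$ and $u'\in I_{n-2}$, so that
$h_n^2/63\le u-u'\le h_n^2$. We use \eqref{eq:oscmean} and apply Lemma
\ref{lem:average} with $t=t_{n-2}$, at time $u'$, to
$f=\osc_r(v(u,\cdot);\cdot,h_n)^r$. Then we use Lemma \ref{lem:osc} and
\eqref{eq:potential}:
\begin{align*}
 \Big\|1_{\Omega_{t_{n-2}}}\sup_{s\in[t_n,T]}
       \osc_r(v(u,\cdot);X_s,h_n/2)\Big\|_p
 &\le c\|\osc_r(v(u,\cdot);X_{u'},h_n)\|_p\\
 &\le c\|v(u,X_u)-v(u',X_{u'})\|_p\\
 &\le c\big(F_0(u)+F_0(u')+h_n\big).
\end{align*}
We take $r$-th powers and average over $u$ and $u'$. As before, Minkowski's
inequality and \eqref{eq:bad} give
\[ \|S_n^0\|_p^r\le ch_n^r+c\fint_{J_n}F_0^r+c\fint_{I_{n-2}}F_0^r. \]
The terms with $n=0,1$ are finite, so the claim again follows from Lemma
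\ref{lem:hardy}(c).

Finally, for $p\ge1$ condition \cQ\ implies \cP\ by \eqref{eq:best}. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Assume \cP. By Proposition \ref{prop:kazamaki}(b) and the monotonicity of the
Muckenhoupt classes we may assume that $p<\alpha<p(1+\theta/d)$. Then
\[ r:=p/\alpha\in(0,1)\qquad\mbox{and}\qquad\mu:=d(1/r-1)<\theta. \]
Let $R(t):=\|g(X_T)-\ept g(X_T)\|_p$. By \eqref{eq:best} we have
$R(t_m)\le2R(t)$ for $t\in I_{m-1}$, so that $(R(t_m))_m\in\ell_q^\theta$.

\smallskip
\emph{Step 1: mean oscillations of $g$.} Put
\[ O_n:=\sup_{s\in[t_n,T]}\osc_1(g;X_s,h_n)+h_nW\le cW. \]
Outside $\Omega_{t_n}$ we use \eqref{eq:bad}. On $\Omega_{t_n}$ we use Lemma
\ref{lem:sobolev}, and we apply Lemma \ref{lem:average} with $t=t_n$ and
$u=t_m$ to the $m$-th term. Together with Lemma \ref{lem:osc} this gives
\begin{align*}
 \|O_n\|_p^r
 &\le ch_n^r+c\sum_{m\ge n}(h_n/h_m)^{\mu r}\|\osc_r(g;X_{t_m},4h_m)\|_p^r\\
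 &\le ch_n^r+c\sum_{m\ge n}(h_n/h_m)^{\mu r}R(t_m)^r.
\end{align*}
Since $\mu<\theta$, Lemma \ref{lem:hardy}(a) shows that
$(\|O_n\|_p)_n\in\ell_q^\theta$.

\smallskip
\emph{Step 2: from $g$ to $v$.} Fix $x$ and $n$, and write $U_m:=U(x,h_m)$ and
$a:=\fint_{U_n}g$. For $(u,y)\in J_n\times U(x,h_n/2)$, the estimates
\eqref{eq:gauss} and \eqref{eq:potential} give
\[ |v(u,y)-a|\le ch_n^2e^{c|x|^{\kappa_g}}
   +ch_n^{-d}\int_{\R^d}e^{-\frac{|\xi-x|^2}{ch_n^2}}|g(\xi)-a|d\xi. \]
We split $\R^d$ into $U_n$, the shells $U_m\setminus U_{m+1}$ with
$0\le m<n$, and the complement of $U_0$. As $h_0=\sqrt T$, the complement
contributes at most $ch_ne^{c|x|^{\kappa_g}}$ by (C3). The piece with index
$m\le n$ contributes at most
\[ c\Big(\frac{h_m}{h_n}\Big)^de^{-\frac{h_m^2}{ch_n^2}}\fint_{U_m}|g-a|
   \le c\frac{h_n}{h_m}\sum_{l=m}^n\osc_1(g;x,h_l), \]
where we compared the means of $g$ over consecutive balls. Since
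$\sum_{m\le l}h_m^{-1}\le ch_l^{-1}$, we arrive at
\[ G^0\big((t_n,x),h_n/2\big)\le ch_ne^{c|x|^{\kappa_g}}
   +c\sum_{l\le n}\frac{h_n}{h_l}\osc_1(g;x,h_l). \]
Taking $x=X_s$ with $s\in[t_n,T]$ gives
$S_n^0\le c\sum_{l\le n}(h_n/h_l)O_l$. By Step 1 and Lemma
\ref{lem:hardy}(a), the sequence $(\|S_n^0\|_p)_n$ belongs to $\ell_q^\theta$.
Lemma \ref{lem:closing} and part (a) of the theorem complete the proof. \qed

\section{Proof of Theorem \ref{thm:sharp}}

The function $g$ will consist of thin spikes placed where the weight is small.
They contribute little to the $L_p(\P)$-norm, but the heat semigroup spreads
their mass to places where the weight is of order one.

\subsection{Preliminaries}

We write $P_s\varphi(x):=\E_\Q\varphi(x+B_s)$. For a measure $\nu$ let
\[ \cM\nu(y):=\sup_{\rho>0}\frac{\nu(U(y,\rho))}{|U(y,\rho)|}, \]
where $|U|$ is the volume of $U$. Non-negative functions are identified with
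the measures they define.

\begin{proposition}[\cite{CR80}]\label{prop:CR}
Let $\nu$ be a locally finite Borel measure on $\R^d$ with $\cM\nu<\infty$
a.e., and let $\tau\in(0,1)$. Then $\cM((\cM\nu)^\tau)\le c(\cM\nu)^\tau$ a.e.
\end{proposition}

Put $\alpha_0:=p(1+\theta/d)$ and, for $n\ge1$,
\[ \delta_n:=2^{-8^n},\qquad\eta_n:=2^{-4^n},\qquad
   \vare_n:=\eta_n\delta_n\le\delta_n/16. \]
We divide each of the disjoint cubes $[2^{-n},2^{1-n})^d$ into congruent cubes
of side $\delta_n$, called cells. Let $Z_n$ be the set of their centers, so
that $\#Z_n=2^{-nd}\delta_n^{-d}$. Let $\nu$ be Lebesgue measure plus an atom
of mass $\delta_n^d$ at each $z\in Z_n$, $n\ge1$. The atoms have finite total
mass. Thus $\psi:=\cM\nu$ satisfies $1\le\psi<\infty$ a.e. We define
\[ F(u):=u^{\alpha_0-1}(1+\log u)^p,\qquad w:=\frac1{F(\psi)}\le1,\qquad
   \lambda_1:=\frac{w(B_1)}{\E_\Q w(B_1)}. \]
The function $F$ is increasing on $[1,\infty)$ and satisfies
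$F(uu')\le F(u)F(u')$.

The next lemma is an instance of the known passage from Muckenhoupt conditions
on balls to Muckenhoupt conditions for the heat kernel; compare \cite{PV02}.

\begin{lemma}\label{lem:weight}
The measure $d\P=\lambda_1d\Q$ satisfies {\rm(P)}, and
$\lambda_1\in A_\alpha(\Q)$ for every $\alpha>\alpha_0$.
\end{lemma}

\begin{proof}
Choose $\tau\in(0,1)$ with $\tau(\alpha-1)>\alpha_0-1$. For $u,u'\ge1$,
\begin{equation}\label{eq:F}
 \frac{F(u)}{F(u')}\le F(\max\{1,u/u'\})
 \le c\big(1+(u/u')^\tau\big)^{\alpha-1}.
\end{equation}
Fix $s>0$ and $x\in\R^d$, and let $u_0:=(P_s(\psi^\tau)(x))^{1/\tau}\ge1$. We
split the Gaussian integral into dyadic shells and use
$U(x,2^j\sqrt s)\subseteq U(y,2^j\sqrt s+|x-y|)$. With Proposition
\ref{prop:CR} this gives, for a.e.\ $y$,
\[ u_0^\tau\le c\Big(1+\frac{|x-y|}{\sqrt s}\Big)^d\cM(\psi^\tau)(y)
   \le c\Big(1+\frac{|x-y|}{\sqrt s}\Big)^d\psi(y)^\tau. \]
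In particular $u_0<\infty$. Now \eqref{eq:F} yields
$F(u_0)w(y)\le c(1+|x-y|/\sqrt s)^{d(\alpha-1)}$, so that
$P_sw(x)\le c/F(u_0)$. With the roles of $u_0$ and $\psi$ exchanged,
\eqref{eq:F} yields
\[ P_s\big(w^{-\frac1{\alpha-1}}\big)(x)
   \le cF(u_0)^{\frac1{\alpha-1}}P_s\big(1+(\psi/u_0)^\tau\big)(x)
   =2cF(u_0)^{\frac1{\alpha-1}}. \]
Hence $(P_sw)^{1/(\alpha-1)}P_s(w^{-1/(\alpha-1)})$ is bounded uniformly in $s$
and $x$. By the strong Markov property, this is the $A_\alpha$ inequality for
$\lambda_t:=\eqt\lambda_1$.

The martingale $\lambda$ is continuous and strictly positive, so it is the
stochastic exponential of a local martingale $Y$ with $Y_0=0$. Along a
localizing sequence $(\tau_j)$, Jensen's inequality gives
\[ \tfrac12\E_\Q\langle Y\rangle_{\tau_j}=\E_\Q\log(1/\lambda_{\tau_j})
   \le\E_\Q\log(1/\lambda_1). \]
The right-hand side is finite by the $A_\alpha$ inequality at time zero. So
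$Y$ is a martingale.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\P$ be as in Lemma \ref{lem:weight}, and put
\[ g_n(y):=\Big(1-\frac{\dist(y,Z_n)}{\vare_n}\Big)^+,\qquad
   a_n:=2^{n+\frac{nd}p}\delta_n^\theta\eta_n^{-d},\qquad
   g:=\sum_{n\ge1}a_ng_n. \]
For $0<\vartheta<\theta$ we have $\sum_na_n\vare_n^{-\vartheta}<\infty$. Hence
$g$ is $\vartheta$-H\"older continuous, and its support lies in $[0,1]^d$.
Below we write $h:=\sqrt{1-t}$ and $\Delta:=B_1-B_t$.

\smallskip
\emph{Step 1: condition \cP\ holds.} For $\Lambda\ge1$ let
$D_n(\Lambda):=\{y:\dist(y,Z_n)\le\Lambda\vare_n\}$. This set has volume at
most $c2^{-nd}(\Lambda\eta_n)^d$. On it we have
$\eta_n^{-d}\le c\Lambda^d\psi$ with some $c\ge1$, and therefore
$w\le F(c\Lambda^d)/F(\eta_n^{-d})$. Since $d\alpha_0=(d+\theta)p$,
\[ \frac{\eta_n^d}{F(\eta_n^{-d})}\le c\,\eta_n^{(d+\theta)p}4^{-np}. \]
With $\kappa:=d\alpha_0+1$ we obtain
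\begin{equation}\label{eq:spikes}
 a_n^p\int_{D_n(\Lambda)}w(y)dy\le c\Lambda^\kappa(2^{-n}\vare_n^\theta)^p.
\end{equation}
The choice $\Lambda=1$ gives $a_n\|g_n(B_1)\|_p\le c2^{-n}\vare_n^\theta$. If
$h\le\vare_n$, then $t\ge1/2$ and
\[ |g_n(B_1)-g_n(B_t)|\le\frac{|\Delta|}{\vare_n}
   1_{D_n(1+|\Delta|/h)}(B_1). \]
Under $\Q$, the conditional density of $B_1$ given $\Delta$ is bounded by
$(2\pi t)^{-d/2}\le1$. So \eqref{eq:spikes} implies
\[ a_n^p\|g_n(B_1)-g_n(B_t)\|_p^p
   \le c(2^{-n}\vare_n^\theta)^p\,
   \E_\Q\Big[\frac{|\Delta|^p}{\vare_n^p}
             \Big(1+\frac{|\Delta|}h\Big)^\kappa\Big]
   \le c\Big(2^{-n}\vare_n^\theta\frac h{\vare_n}\Big)^p. \]
By \eqref{eq:best}, the two estimates give for all $t\in[0,1)$ that
\[ h^{-\theta}a_n\|g_n(B_1)-\ept g_n(B_1)\|_p
   \le c2^{-n}\min\big\{(\vare_n/h)^\theta,(h/\vare_n)^{1-\theta}\big\}. \]
In the variable $h$ the measure $dt/(1-t)$ becomes $2dh/h$. Hence the value of
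$\Phi_q$ on the right-hand side is at most $c2^{-n}$. Since
$\Phi_q^{\min\{1,q\}}$ is subadditive, summation over $n$ proves \cP\ for every
$q\in(0,\infty]$.

\smallskip
\emph{Step 2: the other conditions fail.} Let
\[ E_n:=\{y:\delta_n/8\le\dist(y,Z_n)\le\delta_n/4\}. \]
This set lies in the $n$-th cube, its volume is at least $2^{-nd}/c$, and
$g=0$ on it.

We claim that $w\ge1/c$ on $E_n$, uniformly in $n$. Let $y\in E_n$ and
$z\in Z_m$ for any $m\ge1$. Then $|y-z|\ge\delta_m/8$. Indeed, for $m=n$ this
holds by definition, and for $m\ne n$ the point $y$ is outside the cell of
$z$. Consequently, if $z\in U(y,\rho)$, then the cell of $z$ is contained in
$U(y,(1+4\sqrt d)\rho)$. The cells are disjoint, and the mass of each atom is
the volume of its cell. Hence $\psi(y)\le1+(1+4\sqrt d)^d$, which proves the
claim.

Now let $h\in[\delta_n,2\delta_n]$ and $A:=\{B_1\in E_n,\ |\Delta|\le h\}$.
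Since $t\ge1/2$, the density of $B_t$ is bounded from below on $[-1,2]^d$,
uniformly in $t$. Conditioning on $\Delta$ and using the claim gives
$\P(A)\ge2^{-nd}/c$. On $A$ we have $g(B_1)=0$, and $|B_t-z|\le2h$ for some
$z\in Z_n$. As $g\ge0$, it follows that on $A$
\[ \eqt g(B_1)=P_{h^2}g(B_t)\ge\frac{a_n}{ch^d}\int_{U(z,\vare_n)}g_n(y)dy
   \ge\frac{a_n\eta_n^d}c. \]
Therefore
\[ h^{-\theta}\|g(B_1)-\eqt g(B_1)\|_p
   \ge\frac1c\,\delta_n^{-\theta}a_n\eta_n^d2^{-\frac{nd}p}=\frac{2^n}c. \]
For every $n$ this holds on a set of times of $dt/(1-t)$-measure $2\log2$.
Thus \cQ\ fails for every $q\in(0,\infty]$. By Theorem \ref{thm:main}(a), so
do \cG\ and \cH. \qed

\end{document}
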